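\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Proof}{\centerline{\bf Proof:}\nopagebreak\smallskip}

\begin{document}

\title{Centroaffine hypersurfaces with a parallelizable characteristic web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov proved that surfaces with a flat centroaffine metric carry a
hexagonal characteristic 3-web. A generic hypersurface $M^n\subset A^{n+1}$
carries a characteristic web of $2^n-1$ families of curves. We determine, for
all $n\ge3$ and in any signature, when this web is parallelizable. In the
absence of continuous symmetries this happens if and only if the centroaffine
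metric has constant curvature. For convex hypersurfaces with $n\ge4$ it happens
if and only if the curvature is constant modulo an abelian group of symmetries.
For $n=3$ there are exactly two further families, which are found explicitly.

\bigskip

Keywords: centroaffine geometry, webs, equations of associativity.

\bigskip

Mathematical Subject Classification: 53A15, 53A60, 53D45.
\end{abstract}

\section{Introduction}

A hypersurface $M^n\subset A^{n+1}$ is determined, up to the action of
$GL(n+1)$, by its centroaffine metric and its centroaffine cubic form.
Ferapontov \cite{Fer} showed that hypersurfaces with a flat metric are
described by the equations of associativity. For $n=2$ he proved that the
characteristics of these equations form a hexagonal 3-web
\cite[Theorem 1]{Fer}. He noted that the same holds for constant curvature, and
proposed to study all surfaces with a hexagonal characteristic web.

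Totaro \cite{Totaro} pointed out that hypersurfaces of nonzero constant
curvature also reduce to the equations of associativity; see \cite{Vollmer} for
a related cone construction. Agafonov \cite{Agafonov} derived the hexagonality
from the canonical coordinates of Dubrovin \cite{Dubrovin}, and remarked that a
semisimple Frobenius manifold of any dimension yields a flat web of curves.
These results lead from the equations of associativity to a flat web. This
article treats the converse problem.

The characteristic directions of \cite{Fer} are the eigendirections of the
cubic form. A generic hypersurface $M^n$ has $2^n-1$ of them at each point. A
planar 3-web is hexagonal exactly when it is parallelizable, that is, when it
consists of parallel lines in suitable coordinates. It is natural to expect
that for $n\ge3$ the characteristic web is parallelizable if and only if the
curvature is constant.

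We prove this for all hypersurfaces without continuous symmetries. Without that
restriction it fails in every dimension, and we determine how. If $n\ge4$, the
deviation of the curvature tensor from constant curvature must be tangent to
the orbits of an abelian symmetry group. If $n=3$, two exceptional families
appear as well. One of them has the metric
$$
u^2dx^2+v^2dy^2+uv\,(dx^2+dy^2+dz^2)
$$
with certain elementary functions $u(x)$ and $v(y)$.

The results are stated in sect.~2. Sufficiency is proved in sect.~3. The
Gauss-Codazzi equations are rewritten in the coordinates of the web in sect.~4,
and analysed in sect.~5 for $n\ge4$ and in sect.~6 and 7 for $n=3$. Sect.~8
contains examples. We do not classify surfaces, where hexagonality is a single
scalar equation and no such rigidity holds.

\section{The characteristic web of a centroaffine hypersurface}

All considerations are local and analytic, and are made near a generic point,
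that is, a point of a suitable open dense set. Real hypersurfaces are
complexified, so directions, coordinates and constants in normal forms may be
complex.

The position vector satisfies
$$
{\bf r}_{ij}=(\Gamma^k_{ij}+h^k_{ij})\,{\bf r}_k+g_{ij}\,{\bf r},
$$
where $g=\ip{\ }{\ }$ is the centroaffine metric, assumed nondegenerate, and
$\Gamma^k_{ij}$ are the coefficients of its Levi-Civita connection $\nabla$.
We regard $h$ as a commutative product $XY=h(X,Y)=L_XY$ on the tangent space
$V$. The cubic form is $C(X,Y,Z)=\ip{XY}{Z}$. The metric identifies vectors
with covectors, and self-adjoint operators with symmetric forms. We put
$(X\otimes Y)Z=\ip YZ X$ and
$$
X\wedge Y=X\otimes Y-Y\otimes X,\qquad X\odot Y=X\otimes Y+Y\otimes X .
$$
A metric $g$ and a symmetric cubic form $C$ come from a hypersurface, unique up
to $GL(n+1)$, if and only if the Codazzi and Gauss equations hold
\cite{Fer,NS}:
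\begin{equation}
\nabla C\ \mbox{ is totally symmetric},\qquad
R(X,Y)=-X\wedge Y-[L_X,L_Y].
\label{GC}
\end{equation}
A {\it symmetry} is a vector field preserving $g$ and $C$. Set
$$
\ell(X)=\frac{\tr L_X}{n+1},\qquad k(X,Y)=XY-\ell(X)Y-\ell(Y)X .
$$
Thus $k$ is the traceless part of $h$. The form $\ell$ is a multiple of the
Chebyshev covector, and is closed by the Codazzi equation.

The direction of $X\ne0$ is {\it characteristic} if $XX=\lambda X$ for some
$\lambda$. For $n=2$, in the notation of \cite{Fer}, this is the equation
$p\,dx^3+a\,dx^2dy-b\,dxdy^2-q\,dy^3=0$ of the characteristic 3-web. The
characteristic directions are the zeros of a section of
$T{\mathbb P}^{n-1}\otimes{\cal O}(1)$. A zero is simple if and only if
$2L_X-\lambda$ is invertible on $V/{\mathbb C}X$. If the zeros are finite in
number, there are $2^n-1$ of them counted with multiplicity \cite{CS}.

We call $M^n$ {\it regular} if all zeros are simple. This is a generic
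condition on $C$, satisfied for instance by a sum of cubes of orthonormal
coordinates. A regular hypersurface carries $2^n-1$ distinct foliations by
curves, the {\it characteristic web}. It is {\it parallelizable} if all
characteristic directions are constant in some coordinates.

For a constant $K$ (real if $M^n$ is real) define
\begin{equation}
A(X,Y)=K\,X\wedge Y-R(X,Y)=[L_X,L_Y]+(K+1)\,X\wedge Y,
\label{A}
\end{equation}
and let $\cD$ be the distribution spanned by all vectors $A(X,Y)Z$. Since $A$
has the symmetries of a curvature tensor, the conditions $w\in\cD^\perp$,
$A(\cdot,\cdot)w=0$ and $A(w,\cdot)=0$ are equivalent. We say that $M^n$ has
{\it constant curvature modulo symmetries} if, for some $K$, the distribution
$\cD$ has a frame of commuting symmetries. Constant curvature is the case
$\cD=0$.

\begin{theorem}
For a regular hypersurface $M^n$, $n\ge4$, of any signature, the following
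conditions are equivalent.

{\rm (i)} The characteristic web is parallelizable.

{\rm (ii)} There are a constant $K$ and a field of self-adjoint operators
$\Psi$ such that $A(\Psi X,Y)=0$ and, with $X^2=XX$ and $X^3=X(XX)$,
\begin{equation}
\nabla C(X,X,X,X)=\tfrac32\ip{\Psi(X^2)}{X^2}
-2\ip{\Psi X}{X^3+(K+1)\ip XX X}.
\label{crit}
\end{equation}
These conditions imply

{\rm (iii)} $M^n$ has constant curvature modulo symmetries.

\noindent Conversely, {\rm (iii)} implies them if $g$ is nondegenerate on
$\cD$. In particular, all three conditions are equivalent for locally strongly
convex hypersurfaces.
\end{theorem}

\begin{theorem}
The characteristic web of a regular hypersurface $M^3$ is parallelizable if
and only if either {\rm (ii)} holds, or $M^3$ belongs to one of the following
families.

{\bf I.} With constants $c_1,\dots,c_4$ such that $c_1^2\ne c_2^2$,
\begin{align*}
g&=u^2dx^2+v^2dy^2+uv\,(dx^2+dy^2+dz^2),\\
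C&=2c_1u^3dx^3+2c_2v^3dy^3+3uv\,(c_1u\,dx+c_2v\,dy)(dx^2+dy^2+dz^2),
\end{align*}
where $u(x)$ and $v(y)$ satisfy
\begin{align*}
((\ln u)')^2&=4P(u),&(\ln u)''&=2uP'(u),&P(u)&=(1+c_1^2)u^2+c_3u+c_4,\\
((\ln v)')^2&=4Q(v),&(\ln v)''&=2vQ'(v),&Q(v)&=(1+c_2^2)v^2-c_3v+c_4.
\end{align*}

{\bf II.} With constants such that $c_1c_2c_3(c_1^2-c_2^2)\ne0$,
\begin{align*}
g&=(u+c_1)(u+c_2)\,dx^2+(u+c_2)\,dy^2+(u+c_1)\,dz^2,\\
C&=\rho\,(u+c_1)(u+c_2)\left(2u\,dx^3+3\,dx\,(dy^2+dz^2)\right),
\end{align*}
where $u(x)$ is nonconstant and
$$
\rho=c_3\left(\frac{u+c_1}{u+c_2}\right)^{\frac{c_1+c_2}{2(c_1-c_2)}},\qquad
u'^2=4(u+c_1)^2(u+c_2)^2(1+\rho^2).
$$
All these data with nondegenerate $g$ define regular hypersurfaces, which
satisfy neither {\rm (ii)} nor {\rm (iii)}. Conditions {\rm (ii)} and
{\rm (iii)} are related as in Theorem~1.
\end{theorem}

The families I and II have the symmetry $\partial_z$. Hence we obtain

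\begin{corollary}
A regular hypersurface of dimension $n\ge3$ without nonzero symmetries has a
parallelizable characteristic web if and only if its centroaffine metric has
constant curvature.
\end{corollary}

We will use the following theorem of G\'omez-Mont and Kempf \cite{GK}: a
section of $T{\mathbb P}^m\otimes{\cal O}(r)$, $m\ge2$, $r\ge1$, with only
simple zeros is determined by its zeros up to a constant factor.

\begin{lemma}
Let $M^n$ be regular, $n\ge3$.

{\rm (a)} No $X\ne0$ satisfies both $XX=0$ and $\ip XX=0$. The map
$X\mapsto L_X$ is injective, and the products $XY$ span $V$.

{\rm (b)} If every characteristic direction of $h$ is characteristic for a
commutative product $h'$, then the traceless part of $h'$ is a multiple of $k$.

{\rm (c)} An operator preserving every characteristic direction is scalar. The
automorphism group of $k$ is finite.
\end{lemma}

\Proof

(a) If $XX=0$, then $L_X$ is invertible on $V/{\mathbb C}X$, so $L_X\ne0$. Its
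image lies in $X^\perp$, so $X\notin X^\perp$. The last assertion is dual to
the injectivity.

(b) For small $\varepsilon$, the sections given by $h$ and $h+\varepsilon h'$
have the same simple zeros, and \cite{GK} applies.

(c) Let $B$ be such an operator. By (b), the sections given by the quadratic
maps $m(X)BX$, $m\in V^*$, are all proportional to one section. Hence
$BX\wedge X\equiv0$, and $B$ is scalar. A derivation of $k$ preserves every
characteristic direction. It is therefore scalar, and hence zero.

\section{Hypersurfaces of constant curvature modulo symmetries}

\begin{proposition}
Let $M^n$, $n\ge2$, be regular and satisfy {\rm (iii)} with
$\cD\cap\cD^\perp=0$. Then $k$ has constant components in some coordinates, so
the web is parallelizable. If $\cD=0$, the coordinates can be chosen so that
the characteristic directions are those of the nonzero vectors with components
$0$ and $1$.
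\end{proposition}

For $\cD=0$ this is essentially the construction of canonical coordinates
\cite{Dubrovin,Agafonov}. We adapt that construction (see also \cite{HM}) to
the centre of a nonassociative algebra. The adjunction of a unit follows
\cite{Fer,Fox}.

\medskip
\Proof

On $M^n\times{\mathbb C}$, with the product connection, let $e$ be the
coordinate field of the second factor. Define a commutative product with unit
$e$ by
$$
X*Y=XY+(K+1)\ip XY\,e,\qquad X,Y\in V.
$$
The tensor $T(W,X,Y)=(\nabla_W*)(X,Y)$ is totally symmetric by (\ref{GC}).
Moreover,
$$
X*(Y*Z)-Y*(X*Z)=A(X,Y)Z,
$$
where $A$ is extended by zero on $e$. Thus $N=\cD^\perp\oplus{\mathbb C}e$
consists of those $z$ for which multiplication by $z$ commutes with all
multiplications. Such $z$ satisfy $z*(X*Y)=(z*X)*Y$, and $N$ is an associative
subalgebra.

Suppose that $z=w+ce\in N$ is nonzero and $z*z=0$. Then $w\ne0$, $ww=-2cw$, and
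$L_w+c$ is nilpotent on $V/{\mathbb C}w$. This contradicts regularity. Hence
$N$ is semisimple and has a frame of idempotent vector fields.

Let $z$ be one of them. Put $BX=\nabla_Xz$ and $\Pi X=z*X$, so that
$(1-2\Pi)^2=1$. Differentiating $A(Y,z)z=0$ gives $(\nabla_XA)(Y,z)z=0$. By the
second Bianchi identity,
$$
0=(\nabla_zA)(X,Y)z=-A(X,Y)Bz,
$$
so $Bz\in N$. Now differentiate $z*z=z$ along $X$, the identity
$z*(z*X)=z*X$ along $Y$, and $z*(X*Y)=(z*X)*Y$ along $z$. The results are
\begin{gather*}
T(z,z,X)=(1-2\Pi)BX,\\
T(z,\Pi X,Y)=(1-\Pi)T(z,X,Y)+(1-2\Pi)(X*BY),\\
T(z,z,X*Y)+\Pi T(z,X,Y)=T(z,z,X)*Y+T(z,\Pi X,Y).
\end{gather*}
Substituting the first two into the third and cancelling $1-2\Pi$, we get
$$
B(X*Y)=T(z,X,Y)+BX*Y+X*BY.
$$
This says that the Lie derivative of $*$ along $z$ vanishes.

If a vector field $\xi$ preserves $*$, then $[\xi,z]=2\Pi[\xi,z]$, so
$[\xi,z]=0$. Hence the idempotents of $N$ and the symmetries framing $\cD$ all
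commute. Their projections to $M^n$ preserve $h(X,X)$ modulo $X$, so they
preserve $k$. They span $\cD^\perp+\cD=V$, which gives the required
coordinates.

If $\cD=0$, there are primitive idempotents $z_0,\dots,z_n$ with sum $e$. A
vector $X$ is characteristic when $X*X$ lies in the span of $X$ and $e$, that
is, when its components in this basis take two values. It remains to take the
projections of $z_1,\dots,z_n$ as coordinate fields.

\section{Compatibility conditions in the coordinates of the web}

Let $n\ge3$ and let the web be parallelizable. Denote by $\partial$ the flat
connection of the parallelizing coordinates. It is unique: by Lemma 1(c) the
difference of two such connections has the form $c(W)X$, and it is symmetric in
$W,X$. In particular $\partial$ is real if $M^n$ is real.

By Lemma 1(b), $k=\rho k_0$ with $\partial k_0=0$. Put $a=d\ln\rho$ and
$b_W=\partial_W\ell-a(W)\ell$. Then
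\begin{equation}
\partial_Wg=S_W,\qquad
(\partial_Wh)(X,Y)=a(W)XY+b_W(X)Y+b_W(Y)X,
\label{jet}
\end{equation}
where the first equation defines $S_W$. We have $\nabla=\partial+\Gamma$ with
\begin{equation}
2\ip{\Gamma(X,Y)}Z=S_X(Y,Z)+S_Y(X,Z)-S_Z(X,Y).
\label{Gamma}
\end{equation}
Introduce the tensors
\begin{align*}
F(X,W;Y,Z)&=S_{XW}(Y,Z)+a(Y)\ip{k(X,W)}Z+a(Z)\ip{k(X,W)}Y,\\
E(X,W;Y,Z)&=F(X,W;Y,Z)-F(Y,Z;X,W).
\end{align*}

\begin{lemma}
Suppose that at some point $C$ is symmetric and {\rm (\ref{jet})} holds for a
torsion-free connection $\partial$. Then $\nabla C$ is totally symmetric at
this point if and only if
\begin{gather}
[S_W,L_X]=b_W\wedge X,\label{c1}\\
b_X(Y)-b_Y(X)=\ell(X)a(Y)-\ell(Y)a(X),\label{c2}\\
E=0.\label{c3}
\end{gather}
\end{lemma}

\Proof

Equation (\ref{c1}) is the derivative of $\ip{XY}Z=\ip{XZ}Y$. It expresses the
symmetry of each $\nabla_WC$. Equation (\ref{c2}) is $d\ell=0$, a trace of the
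Codazzi equation. Assume both. Modulo terms symmetric in $X,Y$, formulae
(\ref{jet}) and (\ref{Gamma}) give
\begin{align*}
(\nabla_YC)(X,Z,Z)\equiv{}&S_{XZ}(Y,Z)-S_Z(XZ,Y)+a(Y)C(X,Z,Z)\\
&+b_Y(X)\ip ZZ+b_Y(Z)\ip XZ .
\end{align*}
By (\ref{c1}), $S_Z(XZ,Y)\equiv b_Z(Y)\ip XZ$. Then (\ref{c2}) turns the
right-hand side into $F(X,Z;Y,Z)$, again modulo symmetric terms. So the Codazzi
equation reads $E(X,Z;Y,Z)=0$. Setting $Y=Z$ and differentiating in $Z$ in the
direction $X$, we find $E(X,X;Z,Z)=0$, that is, $E=0$. The lemma is proved.

\medskip

Extend $h$ and $k$ linearly to self-adjoint operators $H$ by
$h(X\otimes X)=XX$ and $k(H)=h(H)-2H\ell$. Define $\Phi(H)\in V$ by
$\ip{\Phi(H)}W=\tr(S_WH)$. Equation (\ref{c3}) says that the map
$H\mapsto S_{h(H)}+a\odot k(H)$ is self-adjoint for the pairing $\tr(HH')$.
Equating it with its adjoint, we obtain
\begin{equation}
S_{h(H)}+a\odot h(H)=L_{\Phi(H)+2Ha}+2\,(a\odot H\ell-\ell\odot Ha).
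\label{master}
\end{equation}

\begin{proposition}
For a regular hypersurface with $n\ge3$, condition {\rm (ii)} holds if and only
if the web is parallelizable with $a=0$. In this case {\rm (iii)} holds.
\end{proposition}

\Proof

Let $a=0$. By (\ref{master}) and Lemma 1(a), $S_W=L_{\Psi W}$ for an operator
$\Psi$ with $\Psi h(H)=\Phi(H)$. Since $\ip{\Phi(H)}W=\ip{h(H)}{\Psi W}$, this
operator is self-adjoint. If $\Psi\equiv0$, then $g$ and $h$ are constant, and
(ii), (iii) hold with $K=0$.

Let $\Psi\ne0$. By (\ref{c1}), $b_W$ is a linear function of $\Psi W$, and the
choice $X=\Psi W$ gives $b_W\wedge\Psi W=0$. Hence $b_W=-(K+1)\Psi W$ for a
function $K$. Defining $A$ by (\ref{A}) with this $K$, we can write (\ref{c1})
as $A(\Psi W,X)=0$. For constant $X,Y,Z$, formula (\ref{jet}) gives
$$
\partial_W([L_X,L_Y]Z)=b_W(YZ)X-b_W(XZ)Y=-(K+1)\,\partial_W((X\wedge Y)Z).
$$
Therefore $(\partial_WA)(X,Y)=dK(W)\,X\wedge Y$. Take a nonzero field $w$ in
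the image of $\Psi$. Differentiating $A(w,X)w=0$, we get
$dK(W)\,(w\wedge X)w=0$ for all $X$. So $K$ is constant and $\partial A=0$.

Thus $\cD$ is a constant distribution. It is orthogonal to the image of $\Psi$,
so $\Psi\cD=0$. By (\ref{jet}), the constant fields in $\cD$ are symmetries.
This proves (iii). Formula (\ref{crit}) follows from
\begin{align*}
(\partial_XC)(X,X,X)&=\ip{\Psi X}{X^3}-2(K+1)\ip{\Psi X}X\ip XX,\\
\ip{\Gamma(X,X)}{X^2}&=\ip{\Psi X}{X^3}-\tfrac12\ip{\Psi(X^2)}{X^2}.
\end{align*}

Conversely, assume (ii). Put $S_W=L_{\Psi W}$, $b_W=-(K+1)\Psi W$ and $a=0$.
These satisfy (\ref{c1})--(\ref{c3}). Define $\partial=\nabla-\Gamma$ by
(\ref{Gamma}), so that $\partial_Wg=S_W$. The value of $\partial h$ prescribed
by (\ref{jet}) corresponds, by Lemma 2, to a totally symmetric value of
$\nabla C$. By the last calculation and (\ref{crit}), this is the actual value
of $\nabla C$. Hence (\ref{jet}) holds and $\partial k=0$. The curvature
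operators of $\partial$ are then derivations of $k$, and vanish by Lemma 1(c).
So $k$ is constant in the affine coordinates of $\partial$.

\section{Hypersurfaces of dimension at least four}

In this section and the next we work at a point where $a\ne0$. Let $\cZ$ be the
space of self-adjoint operators $S$ such that $[S,L_X]=b\wedge X$ for all $X$
and some vector $b$, which is determined by $S$. It contains the identity $I$
and all $S_W$. The defining condition can be written in either of the forms
\begin{equation}
L_{SX}=SL_X-b\otimes X+\ip bX I=L_XS-X\otimes b+\ip bX I.
\label{Z}
\end{equation}
Let $S,S'\in\cZ$. Expanding $L_{SS'X}$ and $L_{S'SX}$ by the first form for $S$
and the second for $S'$, we find
\begin{equation}
L_{[S,S']X}=\ip{b'}X S-\ip bX S'+\ip{S'b-Sb'}X I.
\label{J}
\end{equation}

Let $\cE$ be the span of $\cZ$ and all $L_X$. By Lemma 1(a), the quadratic
forms in $\cE$ have no common nontrivial zero. Hence, for every subspace
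$U\subset V$,
\begin{equation}
\dim\cE|_U\ge\dim U.
\label{restr}
\end{equation}

\begin{lemma}
{\rm (a)} If $\ell\wedge a=0$, then $a\odot V\subset\cE$ and $\dim\cE\ge2n-1$.

{\rm (b)} In all cases $\dim\cE\le n+2$.

{\rm (c)} If $n=3$ and the point is generic, then $\dim\cZ\le2$.
\end{lemma}

\Proof

(a) The last term of (\ref{master}) vanishes, which gives the inclusion. The
$n$-dimensional space $a\odot V$ restricts to zero on $a^\perp$. Now apply
(\ref{restr}) with $U=a^\perp$.

(b) If some $S\in\cZ$ has $b\ne0$, then by (\ref{J}) the space $\cE$ is spanned
by $I$, $S$ and the $L_X$. Suppose that all $b$ vanish. By (\ref{J}) and
Lemma 1(a), each $S\in\cZ$ commutes with $\cE$. By (\ref{c2}) and part (a), it
commutes with $a\odot V$. So $Sa\wedge W+SW\wedge a=0$ for all $W$. Taking
$W=a$ shows that $Sa=sa$, and then $S-sI$ is a multiple of $a\otimes a$. Thus
$\dim\cZ\le2$.

(c) Let $\dim\cZ\ge3$. As just shown, some $S$ has $b\ne0$. Choose $S'$
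independent of $I$ and $S$. By (\ref{J}), the skew operator $[S,S']$ is
nonzero, and $L_w\in\cZ$ for all $w$ in its image, which is a plane. As in the
proof of Proposition 2, there is a number $K$ with $A(w,\cdot)=0$ for all these
$w$. Since $n=3$, this means that $A=0$ at the point. If this happens on an
open set, the curvature is constant by Schur's lemma. Then $a=0$ by
Proposition 1 and the uniqueness of $\partial$, a contradiction.

\bigskip
\centerline{\bf Proof of Theorem 1:}\nopagebreak\smallskip

By Propositions 1 and 2, it suffices to exclude $a\ne0$ for $n\ge4$. Parts (a)
and (b) of Lemma 3 give $\ell\wedge a\ne0$. Let $U=a^\perp\cap\ell^\perp$. For
$H\in\cE^\perp$, equation (\ref{master}) becomes
\begin{equation}
L_{Ha}=\ell\odot Ha-a\odot H\ell .
\label{LHa}
\end{equation}
Taking the trace, we see that $H\mapsto Ha$ maps $\cE^\perp$ into $\ell^\perp$.
If $Ha=0$, then $H\ell=0$ by (\ref{LHa}), so $H$ lies in the symmetric square
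of $U$. By (\ref{restr}) and Lemma 3(b), the rank of this map is at least
$$
\left(\frac{n(n+1)}2-(n+2)\right)-\left(\frac{(n-1)(n-2)}2-(n-2)\right)
=2n-5\ge n-1 .
$$
So the map is onto $\ell^\perp$. Consequently, for every $w\in\ell^\perp$ the
forms $L_w$ and $\ell\odot w$ agree on $a^\perp$.

Since $\dim U\ge2$, there is a null vector $x\ne0$ in $U$. For $w\in\ell^\perp$
we have $\ip{xx}w=L_w(x,x)=0$. For $y\in a^\perp$ we have
$\ip{xx}y=L_x(x,y)=0$. Hence $xx=0$, contrary to Lemma 1(a).

\section{Hypersurfaces in centroaffine 4-space}

\begin{proposition}
Let $n=3$. At a generic point where $a\ne0$, one of the following holds.

{\rm (I)} There is a unit vector $e\perp a,\ell$ with $L_e=\ell\odot e$.

{\rm (II)} In an orthonormal basis with $e_1$ proportional to $a$,
$$
C=\lambda X_1^3+3X_1(\mu_2X_2^2+\mu_3X_3^2).
$$
\end{proposition}

\Proof

{\bf A basis of $a^\perp$.} For $H\perp\cZ+a\odot V$, equation (\ref{master})
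reads $S_{h(H)}+a\odot k(H)=0$. So $H\mapsto S_{h(H)}$ maps
$(\cZ+a\odot V)^\perp$ into $\cZ\cap(a\odot V)$. The first space has the larger
dimension, because $\dim\cZ\le2$. A nonzero element of the kernel factors as
$y\odot y'$ with $y,y'\in a^\perp$, and
\begin{equation}
yy'=\ell(y)y'+\ell(y')y,\qquad S_{yy'}=0,\qquad
S(y,y')=0\ \mbox{ for all }S\in\cZ.
\label{yy}
\end{equation}
In particular $y\perp y'$.

The vectors $y,y'$ are independent. Otherwise $y$ is null, $yy=2\ell(y)y$ with
$\ell(y)\ne0$, and $S_y=0$. The operator $L_y$ has the eigenvalue $2\ell(y)$ on
${\mathbb C}y$ and on $V/y^\perp$. Its trace is $4\ell(y)$, so it vanishes on
$y^\perp/{\mathbb C}y$. For $S\in\cZ$ we have $Sy\in y^\perp$ and
$(2\ell(y)-L_y)Sy=-\ip by y$. Hence $Sy$ is proportional to $y$, and $\ip by=0$.
Now (\ref{c2}) gives $\ell(y)a=0$, a contradiction.

\medskip

{\bf Three observations.}

1. {\it Let $\ell(y)\ell(y')\ne0$, $a(f)=1$ and $S=S_f$. Then $S_W-a(W)S$ is
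scalar for all $W$, and $b=-\ell$ on $a^\perp$.} Indeed, (\ref{c2}) and
(\ref{yy}) give $b_W(yy')=-2\ell(y)\ell(y')a(W)$. Since $\dim\cZ\le2$, the
first claim follows. The second is then (\ref{c2}).

2. {\it If $\ell\wedge a\ne0$ and $x$ spans $a^\perp\cap\ell^\perp$, then $xx$
is proportional to $\ell$.} For $H$ in the three-dimensional space $\ker h$,
equation (\ref{master}) gives $\ell\odot Ha-a\odot H\ell=L_w$, and taking the
trace shows that $w\in\ell^\perp$. The left-hand side vanishes only on the span
of $I$ and $x\otimes x$, and $h(I)=4\ell\ne0$. So $w$ runs through all of
$\ell^\perp$. Finally, $\ip{xx}w=L_w(x,x)=0$.

3. {\it If $\ell\wedge a=0$, then $\cZ$ contains a nonscalar operator, and}
\begin{equation}
\ip{h(H)}{H'a}=\ip{h(H')}{Ha}\qquad\mbox{\it for }H,H'\perp\cZ.
\label{HH}
\end{equation}
This follows from Lemma 3(a) and from pairing (\ref{master}) with $H'$.

Below we use (\ref{Z}) in the form
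\begin{equation}
X(SY)-(SX)Y=b(Y)X-b(X)Y.
\label{Z2}
\end{equation}
Subscripts on $\ell$, on $b$, and double subscripts on a fixed $S\in\cZ$ denote
values on basis vectors.

\medskip

{\bf The case $\ip aa\ne0$.} Equations (\ref{c1})--(\ref{c3}) are linear and
homogeneous in $(S_W,b_W,a)$. So we may take $a,y,y'$ to be an orthonormal
basis $e_1,e_2,e_3$. By (\ref{yy}) and $\tr L_X=4\ell(X)$,
\begin{gather*}
e_1e_1=\lambda e_1+p_2e_2+p_3e_3,\qquad e_1e_2=p_2e_1+\mu_2e_2,\\
e_2e_3=\ell_3e_2+\ell_2e_3,\qquad
e_2e_2=\mu_2e_1+(3\ell_2-p_2)e_2+\ell_3e_3 .
\end{gather*}
Every $S\in\cZ$ has $S_{23}=0$, and (\ref{Z2}) gives
\begin{gather}
p_2S_{13}=p_3S_{12}=\ell_3S_{12}+\ell_2S_{13},\label{r1}\\
b_2=\ell_2(S_{22}-S_{33})+\mu_3S_{12}
=(\lambda-\mu_2)S_{12}+p_2(S_{22}-S_{11}),\label{r2}\\
b_1=\mu_2(S_{11}-S_{22})+(3\ell_2-2p_2)S_{12}+\ell_3S_{13}.\label{r3}
\end{gather}
All these formulae also hold with $2$ and $3$ interchanged.

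Suppose that $\ell_2\ell_3\ne0$, and take $S$ from observation 1. The equation
$E(e_1,e_2;e_2,e_2)=E(e_1,e_2;e_3,e_3)$ and its counterpart read
$$
p_2(1+S_{22}-S_{33})=(\mu_2-\mu_3)S_{12},\qquad
p_3(1-S_{22}+S_{33})=(\mu_3-\mu_2)S_{13}.
$$
Multiply them by $S_{13}$ and $S_{12}$, respectively, and add. It follows that
all members of (\ref{r1}) vanish. Hence either $S_{12}=S_{13}=0$, or both are
nonzero, in which case $p_2=0$ and $\mu_2=\mu_3$. Either way (\ref{r2}) gives
$\ell_3b_2+\ell_2b_3=0$. This contradicts $b_2=-\ell_2$, $b_3=-\ell_3$.

So we may assume that $\ell_3=0$. If $\ell_2\ne0$, observation 2 gives
$e_3e_3=\ell$, and (I) holds with $e=e_3$.

Let $\ell_2=\ell_3=0$. If $p_2p_3\ne0$, then (\ref{r1}) and (\ref{r2}) make
every $S\in\cZ$ scalar, contrary to observation 3. So we may assume that
$p_3=0$. Then $L_{e_3}=\mu_3\,e_1\odot e_3$, whence $\mu_3\ne0$. If $p_2=0$, we
have (II). Let $p_2\ne0$. By (\ref{r2}) and the two versions of (\ref{r3}), the
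operators
\begin{align*}
H&=\tfrac12(\lambda-\mu_2-\mu_3)\,e_1\odot e_2
+p_2(e_2\otimes e_2-e_1\otimes e_1),\\
H'&=(\mu_2-\mu_3)\,e_1\otimes e_1-\mu_2\,e_2\otimes e_2+\mu_3\,e_3\otimes e_3
-p_2\,e_1\odot e_2
\end{align*}
are orthogonal to $\cZ$. For them, (\ref{HH}) reduces to
$p_2\mu_3(\lambda+\mu_2-3\mu_3)=0$. Since $4\ell_1=\lambda+\mu_2+\mu_3$, we get
$\ell_1=\mu_3$, and (I) holds with $e=e_3$.

\medskip

{\bf The case $\ip aa=0$.} We may take $y=a$, and $y'=e$ a unit vector. Let
$f\perp e$ be the null vector with $\ip af=1$. By (\ref{yy}) and the trace
condition,
$$
\begin{array}{lll}
aa=\frac32\ell_aa+\alpha f,&ae=\ell_ea+\ell_ae,&
af=\gamma a+\ell_ee+\frac32\ell_af,\\[1ex]
ee=\mu a+2\ell_ee+\ell_af,&ef=pa+\mu e+\ell_ef,&ff=\lambda a+pe+\gamma f,
\end{array}
$$
where $2\gamma+\mu=4\ell_f$. Modulo $I$, an operator $S\in\cZ$ is determined by
$$
s=S(a,a),\quad t=S(e,f),\quad r=S(f,f),\quad d=S(e,e)-S(a,f).
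$$
Equation (\ref{Z2}) gives
\begin{gather}
t\alpha=s\ell_e,\qquad t\ell_a=sp,\qquad r\ell_e+t(\mu-\gamma)=dp,\label{n1}\\
b_a=s\mu-d\ell_a=s\gamma-r\alpha,\qquad b_e=\tfrac12t\ell_a+d\ell_e,\qquad
\tfrac12r\ell_a=s\lambda-d\mu.\label{n2}
\end{gather}

Suppose that $\ell_a\ell_e\ne0$, and take $S$ from observation 1. The equation
$E(e,f;f,f)=0$ reads $r\ell_e-t\gamma+p=0$, so $t\mu=(d+1)p$ by (\ref{n1}).
From $b_a=-\ell_a$ we get $s\mu=(d-1)\ell_a$. Thus
$$
(d-1)t\ell_a=st\mu=(d+1)t\ell_a .
$$
Hence $t=0$, then $s=0$, and $d=1$. But $b_e=-\ell_e$ gives $d=-1$, a
contradiction.

If $\ell_a=0$ and $\ell_e\ne0$, then $aa=\alpha f$ is proportional to $\ell$ by
observation 2. So $aa=0$, contrary to Lemma 1(a). We conclude that $\ell_e=0$.

There is a nonscalar $S\in\cZ$ with $t=0$. If $\ell_a=0$, this follows from
observation 3 and (\ref{n1}), because $\alpha\ne0$ by Lemma 1(a). If
$\ell_a\ne0$, then (\ref{c2}) and $\dim\cZ\le2$ provide an $S$ whose vector $b$
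is a nonzero combination of $a$ and $\ell$, and $b_e=0$ gives $t=0$. If $p$
were nonzero, (\ref{n1}) would give $s=d=0$. Then (\ref{n2}) would give
$r\alpha=r\ell_a=0$, and $S$ would be scalar. Hence $p=0$.

To obtain (I) it remains to show that $\mu=\ell_f$. If $\ell_a\ne0$, this is
observation 2 with $x=e$. If $\ell_a=0$, then $L_e=\mu\,a\odot e$, so
$\mu\ne0$. By (\ref{n2}), the operators
$$
H=\alpha\,f\otimes f+(\mu-\gamma)\,a\otimes a,\qquad
H'=\mu\left(e\otimes e-\tfrac12a\odot f\right)-\lambda\,a\otimes a
$$
are orthogonal to $\cZ$. Equation (\ref{HH}) becomes
$\alpha\mu(2\gamma-3\mu)=0$, so $\mu=\ell_f$. The proposition is proved.

\section{The two exceptional families}

Here we prove Theorem 2. By Propositions 1 and 2, only the case $a\ne0$ remains.
The reflection in $e$ in case (I), and the reflections in $e_2$ and $e_3$ in
case (II), are automorphisms of $k_0$. By Lemma 1(c) they belong to a finite
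group, so near a generic point they can be taken constant in the coordinates of
the web. For coordinates $x,y,z$ we write $h_{ij}=h(\partial_i,\partial_j)$,
$k_{ij}=k(\partial_i,\partial_j)$ and $g_i=g_{ii}$. The components of $E$ are
denoted by $E(ij;kl)$, and the sectional curvatures of the coordinate planes by
$K_{ij}$.

\medskip

{\bf Case (I): the normal form.} Choose affine coordinates $\xi,\eta,z$ with
$\partial_z$ along $e$ and $\partial_\xi,\partial_\eta\perp e$. We have
$k(\partial_z,e^\perp)=0$ and $k(\partial_z,\partial_z)=g_3\ell$. On $e^\perp$
the tensor $k$ is traceless and has three distinct characteristic directions.
A traceless product on a plane is determined by the binary cubic
$X\wedge k(X,X)$. So we may assume that
$$
k(\partial_\xi,\partial_\xi)=\rho m_2\partial_\eta,\qquad
k(\partial_\xi,\partial_\eta)=0,\qquad
k(\partial_\eta,\partial_\eta)=\rho m_1\partial_\xi
$$
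with nonzero constants $m_1,m_2$. The symmetry of $C$ gives
$$
\ell=\frac\rho\Delta\,(m_1g_{\xi\xi}\partial_\xi+m_2g_{\eta\eta}\partial_\eta),
\qquad\Delta=g_{\xi\xi}g_{\eta\eta}-g_{\xi\eta}^2 .
$$
Hence $g_3g_{\xi\xi}/\Delta$ and $g_3g_{\eta\eta}/\Delta$ are constants.
Neither vanishes. If, say, $g_{\xi\xi}=0$, then
$k_0(X,X)=(m_1X_\eta^2,\ m_2X_\xi^2+cX_z^2,\ 0)$, and the zeros of this map are
not simple characteristic directions.

Rescale the coordinates so that both constants equal $1$. Put
$\partial_x=\partial_\xi+\partial_\eta$, $\partial_y=\partial_\xi-\partial_\eta$,
$m_1=c_1+c_2$ and $m_2=c_1-c_2$. Then $c_1^2\ne c_2^2$, the metric is diagonal
with $1/g_3=1/g_1+1/g_2$, and
$$
k_{11}=k_{22}=k_{33}=\rho(c_1\partial_x+c_2\partial_y),\quad
k_{12}=-\rho(c_2\partial_x+c_1\partial_y),\quad k_{13}=k_{23}=0.
$$
This tensor is regular. Its characteristic directions are the three in
$e^\perp$, together with $(1,0,\pm i)$ and $(0,1,\pm i)$. Introduce functions
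$u,v,\sigma$ and $w=u+v$ by
$$
g_1=uw,\qquad g_2=vw,\qquad g_3=uv,\qquad\rho=\frac{uv}w\exp\sigma .
$$
Then $\ell=(c_1u\,dx+c_2v\,dy)\exp\sigma$, and $C$ is $\exp\sigma$ times the
cubic form of family I.

\medskip

{\bf Case (I): the Codazzi equation.} Since $a\perp e$, the function $\rho$
does not depend on $z$. For $i=1,2$ we have $E(i3;jj)=\ell_i\,\partial_zg_j$,
so the same is true of $g$. Put $p=(\ln u)_y$ and $q=(\ln v)_x$. The vanishing
of $E(11;33)$, $E(22;33)$, $E(11;22)$, $E(12;33)$ and $d\ell$ gives,
respectively,
\begin{gather*}
c_1(vq-w\sigma_x)=c_2up,\qquad c_2(up-w\sigma_y)=c_1vq,\\
c_1(3vq-u\sigma_x)=c_2(3up-v\sigma_y),\\
c_2v\,((v-u)q-w\sigma_x)+c_1u\,((u-v)p-w\sigma_y)=0,\\
c_2v(q+\sigma_x)=c_1u(p+\sigma_y).
\end{gather*}
The first three imply $c_1vq=c_2up$ and $c_1\sigma_x=c_2\sigma_y=0$. If
$c_1c_2\ne0$, then $\sigma$ is constant, and the last equation gives $p=q=0$
because $c_1^2\ne c_2^2$. If, say, $c_2=0$, then $q=\sigma_x=0$, and the last
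two equations give $p=\sigma_y=0$.

So $u=u(x)$, $v=v(y)$, and the constant $\exp\sigma$ can be absorbed into
$c_1,c_2$. Conversely, for such data $E(12;11)$ and $E(12;22)$ vanish on
substitution, and the components of $E$ not yet mentioned vanish term by term.
By Lemma 2 the Codazzi equation holds.

\medskip

{\bf Case (I): the Gauss equation.} Both $R$ and $[L_X,L_Y]$ are diagonal in
the basis $\partial_i\wedge\partial_j$. For the moment let $P$ and $\dot P$
denote the functions $\frac14((\ln u)')^2$ and $(\ln u)''/(2u)$ of $x$, and
define $Q,\dot Q$ from $v$ in the same way. Then
\begin{gather*}
-K_{13}=\frac{\dot P}w-\frac{P-Q}{w^2},\qquad
-K_{23}=\frac{\dot Q}w+\frac{P-Q}{w^2},\\
-K_{12}=\frac{P+u\dot P+Q+v\dot Q}{w^2}-\frac{2(uP+vQ)}{w^3}.
\end{gather*}
The Gauss equation requires these three quantities to equal, respectively,
\begin{gather*}
1+\frac{c_1^2u(u+2v)+c_2^2v^2}{w^2},\qquad
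1+\frac{c_2^2v(v+2u)+c_1^2u^2}{w^2},\\
1+\frac{c_1^2u^2(u+3v)+c_2^2v^2(v+3u)}{w^3}.
\end{gather*}
These values are attained at $P=(1+c_1^2)u^2$, $\dot P=2(1+c_1^2)u$,
$Q=(1+c_2^2)v^2$, $\dot Q=2(1+c_2^2)v$. Let $P_0,\dot P_0,Q_0,\dot Q_0$ be the
deviations of $P,\dot P,Q,\dot Q$ from these expressions. The first two
equations become
$$
w\dot P_0=P_0-Q_0=-w\dot Q_0 .
$$
Separating the variables, we find $\dot P_0=-\dot Q_0=c_3$, $P_0=c_3u+c_4$ and
$Q_0=-c_3v+c_4$. The third equation then holds identically. This is family I.

\medskip

{\bf Case (II).} Choose affine coordinates $x,y,z$ along $e_1,e_2,e_3$. Since
$\mu_2\mu_3\ne0$ by Lemma 1(a), we can rescale $y$ and $z$ so that
\begin{gather*}
h_{11}=2\rho u\,\partial_x,\qquad h_{22}=h_{33}=\rho\,\partial_x,\qquad
h_{23}=0,\\
h_{12}=\rho(u+c_1)\partial_y,\qquad h_{13}=\rho(u+c_2)\partial_z
\end{gather*}
with a function $u$ and constants $c_1,c_2$. Regularity means that
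$c_1c_2(c_1-c_2)\ne0$. The characteristic directions are then $(1,0,0)$,
$(0,1,\pm i)$, $(1,\pm\sqrt{2c_1},0)$ and $(1,0,\pm\sqrt{2c_2})$. The symmetry
of $C$ gives $g_1=(u+c_1)g_2=(u+c_2)g_3$.

Since $a$ is proportional to $e_1$, we have $\rho=\rho(x)$. The equations
$E(12;jj)=E(13;jj)=0$ show that $g$ also depends on $x$ only. The remaining
components of $E$ are the $E(ii;jj)$. The equation $E(22;33)=0$ says that
$g_2-g_3$ is constant. A homothety of the coordinates makes this constant equal
to $c_2-c_1$, and $g$ takes the form given in family II. The other two
equations both reduce to
$$
(\ln\rho)'=-\frac{(c_1+c_2)\,u'}{2(u+c_1)(u+c_2)} .
$$
This gives the formula for $\rho$. The condition $a\ne0$ means that
$(c_1+c_2)u'\ne0$.

Again both sides of the Gauss equation are diagonal. It reads
$$
-K_{23}=1+\rho^2,\qquad-K_{12}=1+\rho^2\frac{u-c_1}{u+c_2},\qquad
-K_{13}=1+\rho^2\frac{u-c_2}{u+c_1},
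$$
while the metric gives
$$
-K_{23}=\frac{u'^2}{4g_1^2},\qquad
-K_{1j}=\frac1{g_1}\left(\frac{u''}{2g_j}-\frac{u'^2}{2g_j^2}
-\frac{u'^2}{4g_1}\right),\quad j=2,3.
$$
The equation for $K_{23}$ is the differential equation of family II. The other
two follow from it by differentiation.

\medskip

Thus the data I and II satisfy (\ref{GC}), are regular, and have constant
characteristic directions. In both families the formulae above show that
$K_{12},K_{13},K_{23}$ are pairwise distinct. So $\cD=V$ for every $K$, and
(iii) would make $g$ flat, which it is not. Hence (iii) fails, and so does
(ii). Theorem 2 is proved.

\section{Examples}

The conormal $\nu$ of $M^n$ induces the connection $\nabla-h$ \cite{NS}. So,
modulo $X$, the vector $2h(X,X)$ is the difference of the flat projective
structures pulled back by $[{\bf r}]$ and $[\nu]$. The characteristic
directions are therefore those of the point correspondence
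$[{\bf r}]\mapsto[\nu]$ in the classical sense of Bor\r uvka, see \cite{Villa}.

Write ${\bf r}=(x_0,\dots,x_n)$, $y_i=\ln(x_i/x_0)$ and
$\tilde y_i=\ln(\nu_i/\nu_0)$. Let $J$ be the Jacobian matrix of
$y\mapsto\tilde y$, and $\circ$ the componentwise product. Then
\begin{equation}
2h(X,X)\equiv X\circ X-J^{-1}\left(JX\circ JX+d^2\tilde y(X,X)\right)\pmod X.
\label{log}
\end{equation}
Let ${\bf 1}=(1,\dots,1)$, and let ${\bf 1}_G$ be the indicator vector of a
nonempty proper subset $G\subset\{1,\dots,n\}$. In both examples below
$h(X,X)\equiv X\circ X$ modulo $X$ and ${\bf 1}$. So the characteristic vectors
are ${\bf 1}$ and certain vectors ${\bf 1}_G+t{\bf 1}$, with $G$ taken up to
complement.

\bigskip

{\bf Example 1.} Let $n\ge3$, $p<1$, $p\ne0$, and consider
$$
x_0^p+(x_1\cdots x_n)^{p/n}=1,\qquad x_i>0.
$$
Let a bar denote the mean of the components. Then
$\tilde y=p\bar y\,{\bf 1}-y+{\rm const}$, and (\ref{log}) becomes
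$$
2h(X,X)\equiv2X\circ X+\frac p{p-1}\left(p\bar X^2-\overline{X\circ X}\right)
{\bf 1}.
$$
With $m=|G|/n$, the vector ${\bf 1}_G+t{\bf 1}$ is characteristic when
$$
(p-2)t^2+2(pm-1)t+\frac{pm(pm-1)}{p-1}=0 .
$$
The discriminant $4(1-pm)(1-p(1-m))/(1-p)$ is positive. So there are $2^n-1$
distinct real characteristic directions, all constant in the coordinates $y$.
With $x_0^p=\cos^2s$, the metric is
$$
g=\frac{4(1-p)}{p^2}\,ds^2+\frac{\sin^2s}n\sum_i(dy_i-d\bar y)^2 .
$$
It is positive definite, and its curvature is not constant. Thus the hypothesis
on symmetries in Corollary 1 is needed in every dimension, even for convex
hypersurfaces with a real web.

\bigskip

{\bf Example 2.} Let $n\ge3$ and $\ln x_0=\varphi(u)$, where
$u=\sum m_i\ln x_i$ and the $m_i$ are generic constants with $\sum m_i=0$. Put
$\chi=\ln\varphi'$, and suppose that $\theta=2\chi''-\chi'^2$ is not constant.
The metric is the plane wave
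$$
g=(\varphi'^2+\varphi'')\,du^2-\varphi'\sum m_i(d\ln x_i)^2 ,
$$
whose curvature is proportional to $\theta$. For $K=0$ we have $\cD=\ker du$.
This distribution is degenerate and is framed by diagonal linear symmetries, so
(iii) holds. Here $\tilde y=\chi(u){\bf 1}-y+{\rm const}$, and
$$
2h(X,X)\equiv2X\circ X+\left(\chi'\,du(X\circ X)+(\chi''-\chi'^2)\,du(X)^2
\right){\bf 1}.
$$
For each $G$ there are two characteristic vectors ${\bf 1}_G+t_\pm{\bf 1}$,
with
$$
(t_+-t_-)^2=1+\theta\Big(\sum_{i\in G}m_i\Big)^2 .
$$
A linear map matching the corresponding directions at two points is scalar on
$V/{\mathbb C}{\bf 1}$. It therefore multiplies all differences $t_+-t_-$ by
the same factor. Their ratios are not constant, so the web is not
parallelizable. Thus the nondegeneracy of $\cD$ cannot be omitted from the
converse in Theorem 1.

\bigskip

{\bf Remark.} Corollary 1 fails for $n=2$. The proper affine spheres given by
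solutions of the Tzitzeica equation have $a=b=0$ and $p=q$ in the notation of
\cite[sect.~4]{Fer}. All of them therefore carry the parallel web $dx^3=dy^3$.

\end{document}
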